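\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spectral diameters of Grassmannians of planes}
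\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the spectral diameter of the complex Grassmannian
  $\Gr(2,p)$, in characteristic zero and with lines of area one, is
  equal to $3$ for every prime $p \geq 11$, and to $2$ for $p = 5,7$.
  The upper bound given by the argument of Entov and Polterovich is
  therefore sharp for these manifolds.  The main step shows that the
  hyperplane class acts on spectral invariants, up to an arbitrarily
  small error, like the Seidel element of a Hamiltonian loop.  We also
  obtain the spectral diameters of the odd symplectic Grassmannians
  $\IG(2,p)$ and of the spinor tenfold.
\end{abstract}

\maketitle


\section{Introduction}

This paper determines how large the spectral norm of a Hamiltonian
isotopy can be on the Grassmannian $\Gr(2,p)$ of planes in $\C^p$,
where $p$ is a prime.

Let $(X,\omega)$ be a closed monotone symplectic manifold of real
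dimension $2n$ and minimal Chern number $N$, scaled so that
$\omega(\pi_2(X)) = \Z$.  Fix a coefficient field $\F$.  Floer theory
attaches a real number $c(a,H)$ to each non-zero class $a$ in the
quantum cohomology ring $\QH(X)$ and each Hamiltonian $H$
\cite{schwarz,oh}.  If $\ov H$ generates the inverse of the isotopy
generated by $H$, then
\[
  \gamma(H) = c(1,H) + c(1,\ov H)
\]
defines a conjugation invariant pseudo-norm on the universal cover of
the Hamiltonian group $\Ham(X)$.  As in \cite{aacs}, the
\emph{spectral diameter} of $X$ is the supremum
$\diam(X) = \sup_H \gamma(H)$.

Few closed manifolds are known to have finite spectral diameter.  The
basic example is $\diam(\C\bP^n) = 1$, which goes back to Entov and
Polterovich \cite{ep}.  (On $\Ham(\C\bP^n)$ itself the induced norm
has diameter $n/(n+1)$, by Kislev and Shelukhin \cite{ks}.  We only
consider the universal cover.)  Alizadeh, Atallah, Cant, and Shang
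\cite[Thms.~2 and 3]{aacs} proved that $\diam(\Gr(2,p))$ is finite for
a prime $p$, provided that
\begin{equation}\label{eqn:field}
  \begin{gathered}
    \text{$\F$ has characteristic $0$, or characteristic $\ell \neq p$}\\
    \text{such that $\ell$ and $-1$ generate $(\Z/p\Z)^\times$.}
  \end{gathered}
\end{equation}
They also showed that finiteness can fail for $\Gr(2,r)$ when $r$ is
even.  We compute the diameter in all cases covered by their
finiteness theorems.

\begin{mainthm}
  Let $p \geq 5$ be a prime and assume \eqref{eqn:field}.  Then
  \[
    \diam(\Gr(2,p)) = \begin{cases}
      2 & \text{if $p = 5$ or $p = 7$;}\\
      3 & \text{if $p \geq 11$.}
    \end{cases}
  \]
\end{mainthm}

The upper bound requires no new idea.  Under \eqref{eqn:field} every
non-zero homogeneous class in $\QH(X)$ is invertible, and the argument
of \cite{ep} then gives $\diam(X) \leq \lfloor 2n/N \rfloor$.  For
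$\Gr(2,p)$ this number is $\lfloor 4 - 8/p \rfloor$.

A standard source of lower bounds is Seidel's representation
\cite{seidel}.  Let $\nu(a)$ be the smallest exponent of the quantum
parameter $q$ in a class $a$.  A Hamiltonian loop with Seidel element
$u$ has spectral norm $-\nu(u)-\nu(u^{-1})$; see for example
\cite{hjl}.  On $\Gr(2,p)$ the loops in $\PU(p)$ give the lower bound
$2$ and no more, which suffices for $p = 5,7$.  Our contribution is
the lower bound $3$.  It holds for $\Gr(2,r)$ for every odd
$r \geq 9$ and over every field.  We know of no earlier determination
of the diameter for any prime $p \geq 11$.

To pass from $2$ to $3$ we use a circle action that is defined only on
a dense open subset of $X$.  By a theorem of Biran \cite{biran}, the
complement of a compact skeleton in $X$ is a disc bundle over a
hyperplane section, and we rotate the fibers of this bundle.  When
$2N \geq n+2$ and the hyperplane class $h$ is invertible, the class
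$q h^{-1}$ is represented by a cycle near the skeleton.  We deduce
that cut-offs $H$ of the Hamiltonian of the rotation make the sum
\[
  c(h,H) + c(h^{-1},\ov H)
\]
arbitrarily small.  Units with this property will be called
\emph{approximate Seidel elements}.  They form a group, and each of
them gives the same lower bound as a Seidel element would.  In
$\Gr(2,r)$ with $r \geq 9$ odd, this group contains the class of a
line, and the inverse of that class involves $q^{-3}$.

The models for this construction are McDuff and Tolman's computation
of Seidel elements of circle actions \cite{mt}, and the theorem of
Biran and Jerby \cite{bj} that realizes the hyperplane class as a
Seidel element on hyperplane sections of manifolds with small dual.
The latter result concerns the hyperplane section of $\Gr(2,p)$,
whereas we need a statement on the Grassmannian itself.

Two further results follow.  The bound $\lfloor 2n/N \rfloor$ is also
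the spectral diameter of the odd symplectic Grassmannians $\IG(2,p)$
and of the spinor tenfold.  Moreover, for $p \geq 11$ the spectral
diameter of $\Gr(2,p)$ is strictly larger than its two-ball capacity.
These two invariants agree for ellipsoids, polydiscs, and projective
spaces \cite{aac}.

Approximate Seidel elements are constructed in
Section~\ref{sec:seidel}, and they are used to compute spectral
diameters in Section~\ref{sec:diam}.


\section{Approximate Seidel elements}
\label{sec:seidel}

\subsection{Quantum cohomology}

Throughout, $(X,\omega)$ is a closed connected symplectic manifold of
real dimension $2n > 0$, such that $\omega(\pi_2(X)) = \Z$ and
$c_1(X) = N[\omega]$ on $\pi_2(X)$ for an integer $N \geq 1$.
Homology and cohomology have coefficients in $\F$.  We need only the
even part of the small quantum cohomology ring,
\[
  \QH(X) = H^{\mathrm{even}}(X) \otimes_\F \F[q,q^{-1}] \,.
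\]
Its product is written $\star$, and all powers and inverses refer to
this product.  We grade $\QH(X)$ by giving $H^{2i}(X)$ degree $i$ and
$q$ degree $N$.  A class $a \in \QH^i(X)$ is thus a finite sum
\begin{equation}\label{eqn:expand}
  a = \sum_d q^d a_d \,, \qquad a_d \in H^{2(i-dN)}(X) \,,
\end{equation}
where $d$ runs over the integers with $0 \leq i-dN \leq n$.  For
$a \neq 0$ we let $\nu(a)$ be the smallest $d$ such that $a_d \neq 0$.
All classes below are homogeneous.  We call $\QH(X)$ a \emph{graded
  field} if each of its non-zero homogeneous elements is invertible.
If $\QH^1(X)$ contains a unit, this holds exactly when $\QH^0(X)$ is a
field.

A class in $H^*(X)$ is \emph{carried by} a subset $U \subset X$ if its
Poincar\'e dual lies in the image of $H_*(U) \to H_*(X)$.

\subsection{Spectral invariants}

A Hamiltonian is a smooth function $H : [0,1] \times X \to \R$; no
normalization is imposed.  Denote its isotopy by $\phi_H^t$, and set
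\[
  (H \# K)_t = H_t + K_t \circ (\phi_H^t)^{-1}
  \qquad\text{and}\qquad
  \ov H_t = -H_t \circ \phi_H^t \,.
\]
The Hamiltonians form a group under $\#$, in which $\ov H$ is the
inverse of $H$.  If $H$ does not depend on time, then $\ov H = -H$.  A
one-periodic orbit $x$ with a capping disc $v$ has action
$\cA_H(x,v) = \int_0^1 H_t(x(t))\,dt - \int v^*\omega$.

For non-degenerate $H$, the spectral invariant $c(a,H)$ of a class
$a \neq 0$ is the infimum of the action levels of the Floer cycles
that represent $a$ under Poincar\'e duality and the isomorphism of
Piunikhin, Salamon, and Schwarz \cite{pss}.  It extends to all
Hamiltonians by continuity.  We use the following standard properties.
For (a)--(d) see \cite{oh} and \cite[\S12.4]{ms}, and for (e) see
\cite[Lemma~2.2]{ep}.  General coefficients are treated in \cite{lz}.

\begin{thm}\label{thm:axioms}
  Let $a$ and $b$ be non-zero classes, and let $H$ and $K$ be
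  Hamiltonians.
  \begin{itemize}
  \item[(a)] $c(a,0) = -\nu(a)$ and $c(qa,H) = c(a,H) - 1$.
  \item[(b)] $\min(H-K) \leq c(a,H) - c(a,K) \leq \max(H-K)$.
  \item[(c)] $c(a \star b, H \# K) \leq c(a,H) + c(b,K)$ whenever
    $a \star b \neq 0$.
  \item[(d)] $c(a,H)$ is the action of a capped one-periodic orbit of
    $H$.
  \item[(e)]
    $c(1,\ov H) = -\inf\,\{\, c(z,H) \mid 0 \neq z \in \QH^n(X),\
    \nu(z) = 0 \,\}$.
  \end{itemize}
\end{thm}

Filtered Floer homology commutes with extension of the coefficient
field.  Hence $\gamma(H)$ and $\diam(X)$ depend only on the
characteristic of $\F$.  The next statement is obtained by keeping
track of the constant in the argument of \cite{ep}.

\begin{prop}[Entov and Polterovich]\label{prop:upper}
  If $\QH(X)$ is a graded field, then
  $\diam(X) \leq \lfloor 2n/N \rfloor$.
\end{prop}
\begin{proof}
  Let $0 \neq z \in \QH^n(X)$.  Since $z^{-1}$ has degree $-n$, the
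  expansion \eqref{eqn:expand} shows that $-n - \nu(z^{-1})N \leq n$.
  By Theorem~\ref{thm:axioms}(a,c) we have
  \[
    c(1,H) - c(z,H) \ \leq\ c(z^{-1},0) \ =\ -\nu(z^{-1})
    \ \leq\ \lfloor 2n/N \rfloor
  \]
  for every $H$.  Now apply Theorem~\ref{thm:axioms}(e).
\end{proof}

\subsection{Units}

For every homogeneous unit $u \in \QH(X)$ and every Hamiltonian $H$,
Theorem~\ref{thm:axioms}(a,c) gives $c(u,H) + c(u^{-1},\ov H) \geq 0$.

\begin{defn}
  A homogeneous unit $u \in \QH(X)$ is an \emph{approximate Seidel
    element} if
  \[
    \inf_H \big( c(u,H) + c(u^{-1},\ov H) \big) = 0 \,.
  \]
\end{defn}

Seidel elements of Hamiltonian loops satisfy this condition, which
explains the name.  We will not use this fact.

\begin{lemma}\label{lemma:group}
  The approximate Seidel elements form a group that contains $q$.
  Each element $u$ of this group satisfies
  $\diam(X) \geq -\nu(u) - \nu(u^{-1})$.
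\end{lemma}
\begin{proof}
  The choice $H = 0$ shows that $1$ and $q$ are approximate Seidel
  elements.  Exchanging $H$ and $\ov H$ gives closure under inverses.
  Closure under products follows from Theorem~\ref{thm:axioms}(c),
  applied to $H \# K$ and to its inverse $\ov K \# \ov H$.  For any
  $H$ we also have
  \[
    -\nu(u) \leq c(u,H) + c(1,\ov H)
    \qquad\text{and}\qquad
    -\nu(u^{-1}) \leq c(u^{-1},\ov H) + c(1,H) \,.
  \]
  Adding these inequalities gives
  \[
    \gamma(H) \ \geq\ -\nu(u) - \nu(u^{-1})
    - \big( c(u,H) + c(u^{-1},\ov H) \big) \,,
  \]
  and the expression in parentheses can be made arbitrarily small.
\end{proof}

\subsection{Circle actions}

We need one instance of the familiar principle that the spectral
invariants of a small function are its classical minimax values.  We
include a proof, since our functions are degenerate and $X$ contains
holomorphic spheres.

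\begin{lemma}\label{lemma:small}
  Let $Z \subset X$ be a compact domain with smooth boundary, let
  $0 \neq a \in H^{2i}(X)$ be carried by $Z$, and let $f : X \to \R$
  be a smooth function that vanishes on an open set $V \supset Z$.
  Then $c(a,\eps f) \leq 0$ for all sufficiently small $\eps > 0$.
\end{lemma}
\begin{proof}
  Choose a Morse function that has $Z$ as a regular sublevel set.  The
  dual of $a$ is represented by a Morse cycle whose critical points,
  and hence their descending manifolds, lie in $Z$.  Fix a smooth
  non-decreasing function $\beta : \R \to [0,1]$ with $\beta(s) = 0$
  for $s \leq 0$ and $\beta(s) = 1$ for $s \geq 1$.

  For a non-degenerate Hamiltonian $K$, the chain map of \cite{pss}
  sends this Morse cycle to a Floer cycle that represents $a$.  Each
  capped orbit $(x,v)$ in the Floer cycle comes from a map
  $v : \C \to X$ with $v(0) \in Z$.  In the coordinate
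  $e^{2\pi(s+it)}$ on $\C$, this map solves Floer's equation for
  $\beta(s)K$ and converges to $x$ as $s \to \infty$.  Its energy
  $E(v) = \iint |\partial_s v|^2\,ds\,dt$ satisfies
  \begin{equation}\label{eqn:energy}
    \cA_K(x,v) \ =\ -E(v) +
    \int_0^1\!\!\int_0^1 \beta'(s)\, K_t(v(s,t))\,ds\,dt \,.
  \end{equation}

  Suppose that $c(a,\eps_k f) > 0$ for a sequence $\eps_k \to 0$.
  Choose non-degenerate Hamiltonians $K_k$, converging smoothly to
  zero, such that $\delta_k = \max|K_k - \eps_k f|$ is less than
  $\frac12 c(a,\eps_k f)$.  Choose regular almost complex structures
  for them that converge smoothly to a fixed compatible one.  Since
  $c(a,K_k) > \delta_k$, there are solutions $v_k$ as above of action
  greater than $\delta_k$.  By \eqref{eqn:energy} we have
  $E(v_k) \leq \max|K_k| \to 0$, so no sphere can bubble off.  A
  subsequence of the maps $v_k$ therefore converges, uniformly on
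  compact subsets of $\C$, to a pseudo-holomorphic map of energy zero.
  This limit is constant, and its value lies in $Z$.  For large $k$ in
  the subsequence, $v_k$ then maps the annulus $0 \leq s \leq 1$ into
  $V$, where $|K_k| \leq \delta_k$.  Now \eqref{eqn:energy} shows that
  the action of $v_k$ is at most $\delta_k$, a contradiction.
\end{proof}

The next proposition produces approximate Seidel elements.  It
requires no regularity along the two extreme level sets.  The
continuity argument in its proof is the usual one for Hamiltonians
without short periodic orbits; compare \cite{usher} and \cite{aac}.

\begin{prop}\label{prop:circle}
  Let $\rho : X \to [0,1]$ be a continuous function which is smooth on
  $\{0 < \rho < 1\}$ and generates a free Hamiltonian action of
  $\R/\Z$ on this set.  Let $a$ and $b$ be homogeneous classes in
  $H^{\mathrm{even}}(X)$, carried by $\{\rho < 1\}$ and by
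  $\{\rho > 0\}$, respectively.  If $a \star b = q$, then $a$ is an
  approximate Seidel element.
\end{prop}
\begin{proof}
  Fix $0 < \theta < 1$ and choose $\eta > 0$ with
  $\theta < 1 - 4\eta$.  There is a smooth function
  $\chi : [0,1] \to [0,\theta]$ such that $\chi = 0$ on $[0,2\eta]$,
  $\chi = \theta$ on $[1-2\eta,1]$, and $0 < \chi' < 1$ on
  $(2\eta,1-2\eta)$.  The function $H = \chi \circ \rho$ is smooth on
  all of $X$.

  Let $0 < \lambda \leq 1$.  On $\{2\eta < \rho < 1-2\eta\}$ the flow
  of $\lambda H$ follows the free circle action with speed
  $\lambda \chi'(\rho) \in (0,1)$, so it has no one-periodic orbits
  there.  All other points are stationary.  The action of any capped
  orbit of $\lambda H$ thus lies in $\{0,\lambda\theta\} + \Z$.
  Theorem~\ref{thm:axioms}(a,b) gives
  $0 \leq c(a,\lambda H) \leq \lambda\theta < 1$, so
  Theorem~\ref{thm:axioms}(d) implies that
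  \[
    c(a,\lambda H)/\lambda \ \in\ \{0,\theta\} \,.
  \]
  This quotient is continuous in $\lambda \in (0,1]$, hence constant.

  The action is free, so $\rho$ restricts to a proper submersion
  $\{0 < \rho < 1\} \to (0,1)$.  It follows that $\{\rho < 1\}$
  deformation retracts onto the compact domain
  $Z = \{\rho \leq \eta\}$, and therefore $a$ is carried by $Z$.  As
  $H$ vanishes near $Z$, Lemma~\ref{lemma:small} shows that the
  constant is zero.  In particular, $c(a,H) = 0$.

  The same argument applies to $b$, with $1-\rho$ and $\theta - H$ in
  place of $\rho$ and $H$.  It gives $c(b,\theta-H) = 0$, that is,
  $c(b,\ov H) = -\theta$.  Since $a^{-1} = q^{-1}b$, we conclude that
  \[
    c(a,H) + c(a^{-1},\ov H) = 1 - \theta \,.
  \]
  The proposition follows by letting $\theta$ tend to $1$.
\end{proof}

\subsection{The hyperplane class}

In this subsection $X$ is a complex manifold of dimension $n \geq 2$,
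the form $\omega$ is K\"ahler, and $\Sigma \subset X$ is a smooth
complex hypersurface Poincar\'e dual to $[\omega]$.  In particular
$\Sigma$ is ample.  Let $h \in H^2(X)$ be the class of $\Sigma$.  We
use the case of degree one of \cite[Thm.~1.A]{biran}.

\begin{thm}[Biran]\label{thm:biran}
  There is a compact set $\Delta \subset X \smallsetminus \Sigma$ and
  a symplectomorphism from $X \smallsetminus \Delta$ to the standard
  open symplectic disc bundle over $\Sigma$ with fibers of area one,
  which takes $\Sigma$ to the zero section.
\end{thm}

The standard bundle is the open unit disc bundle $\pi : E \to \Sigma$
in the normal bundle of $\Sigma$, with the form
$\pi^*(\omega|_\Sigma) + d(|w|^2 \alpha)$.  Here $|w|$ is a Hermitian
norm, and $\alpha$ is a connection form with integral one over each
circle and with $d\alpha = -\pi^*(\omega|_\Sigma)$.  The function
$|w|^2$ generates the rotation of the fibers with period one.

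\begin{thm}\label{thm:hyperplane}
  If $2N \geq n+2$ and $h$ is invertible in $\QH(X)$, then $h$ is an
  approximate Seidel element.
\end{thm}
\begin{proof}
  Set $\rho = |w|^2$ on $X \smallsetminus \Delta$ and $\rho = 1$ on
  $\Delta$.  This function is continuous, because $\{\rho \leq s\}$ is
  a compact subset of $X \smallsetminus \Delta$ for each $s < 1$.  It
  generates a free circle action on $\{0 < \rho < 1\}$, and $h$ is
  carried by $\Sigma = \{\rho = 0\}$.  By
  Proposition~\ref{prop:circle} it suffices to show that $b = qh^{-1}$
  is an ordinary cohomology class carried by
  $X \smallsetminus \Sigma$.

  The class $b$ has degree $N-1$.  Since $2N-1 > n$, only the term
  with $d=0$ can appear in its expansion \eqref{eqn:expand}, so
  $b \in H^{2N-2}(X)$.  The constant term of the identity
  $h \star b = q$ says that $h \cup b = 0$.  The cup product
  $h \cup b$ is the image of $b|_\Sigma$ under the Gysin map, which
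  Poincar\'e duality identifies with
  \[
    H_{2n-2N}(\Sigma) \to H_{2n-2N}(X) \,.
  \]
  This map is injective by the Lefschetz hyperplane theorem, as
  $2n - 2N < n-1$.  Hence $b|_\Sigma = 0$, and $b$ comes from
  $H^{2N-2}(X,\Sigma) \cong H_{2n-2N+2}(X \smallsetminus \Sigma)$.
\end{proof}


\section{Spectral diameters}
\label{sec:diam}

\subsection{Grassmannians of planes}

Let $X = \Gr(2,r)$, where $r = 2m+1 \geq 5$ is odd, with the invariant
K\"ahler form for which lines have area one.  Then $n = 2r-4$ and
$N = r$.  The Schubert classes $\sigma_{i,j}$ for
$r-2 \geq i \geq j \geq 0$ form a basis of $H^*(X)$, and we put
$\sigma_{i,j} = 0$ for all other pairs $(i,j)$.  Write
$h = \sigma_{1,0}$ and $e = \sigma_{1,1}$.  Bertram's quantum Pieri
rule \cite{bertram}, applied to $\Gr(2,r) \cong \Gr(r-2,r)$, gives
\begin{equation}\label{eqn:pieri}
  \begin{aligned}
    h \star \sigma_{i,j} &= \sigma_{i+1,j} + \sigma_{i,j+1} \,, &
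    e \star \sigma_{i,j} &= \sigma_{i+1,j+1} \,, \\
    h \star \sigma_{r-2,j} &= q\,\sigma_{j-1,0} + \sigma_{r-2,j+1}
    \,, \quad &
    e \star \sigma_{r-2,j} &= q\,\sigma_{j,0} \,,
  \end{aligned}
\end{equation}
where $0 \leq j \leq i < r-2$ in the first line and
$0 \leq j \leq r-2$ in the second.  Multiplication by $e$ therefore
permutes the basis $\{q^d \sigma_{i,j}\}$ of $\QH(X)$.  We have
$e^i = \sigma_{i,i}$ for $0 \leq i \leq r-2$, and $e^r = q^2$.
Moreover $h$ is a unit, with
\begin{equation}\label{eqn:hinv}
  q\,h^{-1} = \sum_{i=1}^m (-1)^{i-1}\, \sigma_{2m-i,\,i} \,.
\end{equation}
Indeed, by \eqref{eqn:pieri} the product of $h$ with this sum
telescopes to $q$.

\begin{thm}\label{thm:lower}
  Let $r \geq 5$ be odd and let $\F$ be any field.  Then $h$ and $e$
  are approximate Seidel elements of $\Gr(2,r)$.  We have
  $\diam(\Gr(2,r)) \geq 2$, and $\diam(\Gr(2,r)) \geq 3$ if
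  $r \geq 9$.
\end{thm}
\begin{proof}
  A general hyperplane section in the Pl\"ucker embedding is smooth,
  and $2N = n+4$.  So $h$ is an approximate Seidel element by
  Theorem~\ref{thm:hyperplane}.

  Next let $\rho(L)$ be the squared length of the orthogonal
  projection of the last basis vector of $\C^r$ to the plane
  $L \in X$.  This function generates the circle action that rotates
  the last coordinate.  A plane fixed by a non-trivial element of the
  circle either lies in $\C^{r-1}$ or contains the last basis vector.
  These two conditions define the level sets $\{\rho = 0\}$ and
  $\{\rho = 1\}$, which are Schubert varieties of classes $e$ and
  $\sigma_{r-2,0}$.  Since $e \star \sigma_{r-2,0} = q$,
  Proposition~\ref{prop:circle} shows that $e$ is an approximate
  Seidel element.

  We now apply Lemma~\ref{lemma:group}.  The element
  $e^2 = \sigma_{2,2}$ has inverse $q^{-2}\sigma_{r-2,r-2}$, which
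  gives $\diam(X) \geq 2$.  Assume that $r \geq 9$, and consider the
  class of a line,
  \[
    u = h \star e^{r-3} = \sigma_{r-2,r-3} \,.
  \]
  This is an approximate Seidel element with $\nu(u) = 0$.  From
  $e^r = q^2$ and \eqref{eqn:hinv} we get
  \[
    u^{-1} = q^{-3} \sum_{i=1}^m (-1)^{i-1}\,
    e^3 \star \sigma_{2m-i,\,i} \,.
  \]
  The products in this sum are distinct elements of the basis
  $\{q^d\sigma_{i,j}\}$, so they do not cancel.  Since $m \geq 4$, we
  have $m+3 \leq r-2$, and the last product is
  $e^3 \star \sigma_{m,m} = \sigma_{m+3,m+3}$.  Hence
  $\nu(u^{-1}) = -3$, and $\diam(X) \geq 3$.
\end{proof}

For the upper bound we recall why the finiteness theorems of
\cite{aacs} hold.  Define polynomials $d_k$ in two variables $h$ and
$e$ by $d_0 = 1$, $d_1 = h$, and $d_k = h\,d_{k-1} - e\,d_{k-2}$.  Then
\begin{equation}\label{eqn:P}
  d_{2m} = e^m P(h^2/e) \,,
\end{equation}
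where $P$ is a monic integer polynomial of degree $m$ with
$P(0) = (-1)^m$.  The substitution $h = 1+z$, $e = z$ gives
\[
  1 + z + \dots + z^{2m} = z^m P(2 + z + z^{-1}) \,.
\]
Suppose that $p = 2m+1$ is prime and that \eqref{eqn:field} holds.
The roots of $P$ in an algebraic closure of $\F$ are then the $m$
distinct elements $2 + \zeta + \zeta^{-1}$, where $\zeta$ is a
primitive $p$-th root of unity.  The Galois group of the prime field
permutes them transitively, so $P$ is irreducible over the prime
field.

\begin{proof}[Proof of the main theorem]
  We may assume that $\F$ is a prime field.  Let $X = \Gr(2,p)$ and
  $p = 2m+1$.  By \eqref{eqn:pieri} we have $d_k = \sigma_{k,0}$ for
  $k \leq p-2$ and $d_{2m} = 0$ in $\QH(X)$.  Hence
  $y = h^2 \star e^{-1} \in \QH^0(X)$ is a root of $P$, and $\F[y]$ is
  a field of degree $m$ over $\F$.  Since $h$ is a unit of degree one,
  all graded pieces of $\QH(X)$ have the same dimension, namely
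  $\binom p2 / p = m$.  It follows that $\QH^0(X) = \F[y]$, so
  $\QH(X)$ is a graded field.  Proposition~\ref{prop:upper} gives
  \[
    \diam(X) \leq \lfloor 4 - 8/p \rfloor \,.
  \]
  The right side is $2$ for $p = 5,7$ and $3$ for $p \geq 11$.  The
  opposite inequality is Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Other Fano manifolds}

In characteristic zero, an estimate on eigenvalues can take the place
of the explicit Schubert calculus.

\begin{prop}\label{prop:dominant}
  Let $\F = \Q$.  Assume that $\QH(X)$ is a graded field and that
  $u \in \QH^1(X)$ is an approximate Seidel element.  Set
  $t = q^{-1}u^N$, and assume that the number field $K = \QH^0(X)$ has
  exactly one embedding $\iota : K \to \C$ for which $|\iota(t)|$ is
  maximal.  Then $\diam(X) = \lfloor 2n/N \rfloor$.
\end{prop}
\begin{proof}
  Set $D = \lfloor 2n/N \rfloor$ and $j = DN - n$.  Since
  $\QH^{-1}(X) \neq 0$, we have $N \leq n+1$.  This implies that
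  $0 \leq j \leq n$, so $H^{2j}(X) \neq 0$.  For $z \in K$ let
  $\lambda(z) \in H^{2n}(X) = \Q$ be the coefficient of $q^0$ in
  $z \star u^n$, and let $\mu(z) \in H^{2j}(X)$ be the coefficient of
  $q^{-D}$ in $z \star u^{-n}$.  Multiplication by $u^{\pm n}$ maps
  $K$ onto $\QH^{\pm n}(X)$, so the linear maps $\lambda$ and $\mu$
  are non-zero.

  Write $\lambda(z) = \Tr_{K/\Q}(\xi z)$ with $0 \neq \xi \in K$.
  Then $\lambda(t^k) = \sum_\iota \iota(\xi)\,\iota(t)^k$.  One term
  of this sum dominates the others, so $\lambda(t^k) \neq 0$ for all
  large $k$.  The characteristic polynomial of $t$ on $K$ is a power
  of its minimal polynomial and has a simple root, so $K = \Q(t)$.
  Any $[K:\Q]$ consecutive powers of $t$ therefore span $K$, and
  $\mu(t^{-k}) \neq 0$ for infinitely many $k > 0$.

  Choose $k$ such that both $\lambda(t^k)$ and $\mu(t^{-k})$ are
  non-zero.  The approximate Seidel element $v = t^k \star u^n$
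  satisfies $\nu(v) \leq 0$ and $\nu(v^{-1}) \leq -D$.
  Lemma~\ref{lemma:group} gives $\diam(X) \geq D$, and
  Proposition~\ref{prop:upper} gives equality.
\end{proof}

For odd $p$, the odd symplectic Grassmannian $\IG(2,p)$ is a general
hyperplane section of $\Gr(2,p)$.  The spinor tenfold $\OG(5,10)$ is
one component of the variety of maximal isotropic subspaces for a
non-degenerate quadratic form on $\C^{10}$.  We give both varieties
K\"ahler forms for which lines have area one.

\begin{cor}\label{cor:others}
  Let $\F$ have characteristic zero.  Then
  $\diam(\OG(5,10)) = \diam(\IG(2,5)) = 2$, and $\diam(\IG(2,p)) = 3$
  for every prime $p \geq 7$.
\end{cor}
\begin{proof}
  We may take $\F = \Q$.  The pair $(n,N)$ is $(10,8)$ for $\OG(5,10)$
  and $(2p-5,\,p-1)$ for $\IG(2,p)$.  In each case the stated value is
  $\lfloor 2n/N \rfloor$, we have $2N \geq n+2$, and $h = [\omega]$ is
  very ample.  By Theorem~\ref{thm:hyperplane} and
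  Proposition~\ref{prop:dominant}, it remains to check that $h$ is a
  unit, that $\QH^0(X)$ is a field, and that $t = q^{-1}h^N$ has
  maximal absolute value under exactly one embedding.

  For $\OG(5,10)$, the space $\QH^0(X)$ has the basis
  $\{1, q^{-1}\tau\}$, where $\tau$ is the unique Schubert class of
  codimension $8$.  The quantum Chevalley formula \cite{fw} gives
  \[
    h^8 = 5q + 12\tau \qquad\text{and}\qquad
    h^8 \star \tau = 12q^2 + 29q\tau \,.
  \]
  The eigenvalues of $t$ are thus $17 \pm 12\sqrt2$, and all three
  conditions follow.

  For $\IG(2,p)$ with $p = 2m+1$, Pech \cite{pech} has shown that
  $\QH(X)$ is generated over $\Q[q,q^{-1}]$ by $h$ and a class $e$ of
  degree $2$, with relations $d_{2m} = 0$ and $d_{2m+1}/h = -q$.  (The
  polynomial $d_{2m+1}$ is divisible by $h$.)  The rank of this ring
  is $2m^2$.  Modulo $e$ the relations imply $q = 0$, so $e$ is a
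  unit.  By \eqref{eqn:P} the element $y = h^2 \star e^{-1}$ is a root
  of $P$.  As $P(0) \neq 0$, the class $h$ is a unit as well.  Hence
  $\QH^0(X)$ has dimension $2m^2/N = m$ and is the field $\Q(y)$.
  Finally, the polynomial identity
  $d_k^2 - d_{k-1}d_{k+1} = e^k$ for $k = p$ gives $q^2h^2 = e^p$ in
  $\QH(X)$, so $t^2 = y^p$.  The conjugates of $y$ are the distinct
  positive numbers $4\cos^2(\pi i/p)$ for $1 \leq i \leq m$, which
  proves the last condition.
\end{proof}

\subsection{Packings by two balls}

The two-ball capacity $c_{2B}(X)$ is the supremum of $a_1 + a_2$ over
all symplectic embeddings of two disjoint balls of capacities $a_1$
and $a_2$ into $X$.  Alizadeh, Atallah, and Cant \cite{aac} showed
that it equals the spectral diameter for ellipsoids, polydiscs, and
$\C\bP^n$.  They asked for which domains equality holds, and noted
that it fails for some star-shaped domains.  It also fails among
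Hermitian symmetric spaces of finite spectral diameter.

\begin{cor}\label{cor:balls}
  Let $p \geq 11$ be a prime and assume \eqref{eqn:field}.  Then
  \[
    c_{2B}(\Gr(2,p)) \leq 2 < 3 = \diam(\Gr(2,p)) \,.
  \]
\end{cor}
\begin{proof}
  We use Gromov's argument \cite{gromov}.  The point class is
  $e^{p-2}$, and its square is $q^2\sigma_{p-4,p-4} \neq 0$.  For
  every compatible almost complex structure, any two points therefore
  lie on a stable pseudo-holomorphic curve of area $2$.  Given two
  disjoint balls, shrink them slightly and choose a structure that is
  standard on both.  By the monotonicity inequality, a curve through
  the two centers has area at least the sum of the two capacities.
\end{proof}

We do not know whether the hyperplane class of $\Gr(2,p)$ is the
Seidel element of an actual Hamiltonian loop, or whether the bound of
Proposition~\ref{prop:upper} is sharp for every monotone manifold
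whose quantum cohomology is a graded field.


\end{document}
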